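# Connected components of the space of short real arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real analytic arc on a real algebraic variety is called short if it meets the singular locus only at time zero. Kollár and Némethi asked for a description of the components of the space of these arcs on a normal surface. We determine its connected components, for real algebraic varieties of any dimension. They correspond to pairs of sectors on a resolution, modulo a relation defined by trees of real rational curves. For surfaces the answer is topological. When the link is a rational homology sphere, the only invariant of an arc is the pair of components of the real link that it joins. In dimension three the answer is no longer topological.

## 1. Introduction

Let $X\subset\mathbb A^n$ be a reduced affine algebraic variety over $\mathbb R$ and let $\Sigma$ be its singular locus. A *short real arc* on $X$ is a real analytic map $\varphi:[-1,1]\to X(\mathbb R)$ such that $\varphi^{-1}(\Sigma)=\{0\}$. We denote by $\operatorname{ShArc}_{\mathbb R}(X)$ the set of these arcs, with the topology of uniform convergence of all derivatives. Taking $X$ affine loses nothing for quasi-projective varieties, whose real points lie in an affine open set, or for isolated singularities, where the problem is local.

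The study of families of arcs through $\Sigma$ goes back to Nash [Nas95]. Over $\mathbb C$, the irreducible families correspond bijectively to the essential divisors for surfaces ([FP12], see also [dFD16]), but not in general ([IK03]). Kollár and Némethi [KN15] described the connected components of the space of short holomorphic arcs on a normal surface, using the fundamental group of the link and the minimal dlt modification.

The space $\operatorname{ShArc}_{\mathbb R}(X)$ is introduced in the same article [KN15, Definition 79]. Its authors prove that it has finitely many components (Proposition 80). They ask for a description of the components when $X$ is a normal surface, in terms of its minimal dlt modification (Problem 82).

The real problem differs from the complex one because an arc stays short when it acquires non-real preimages of $\Sigma$. The deformations produced in this way need not lift to a resolution. In this article we determine the connected components. We do not consider the finer decomposition into irreducible families.

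A *good resolution* $\pi:Y\to X$ is the blow-up of an ideal $(g_0,\dots,g_r)$ with zero set $\Sigma$, such that $Y$ is smooth and $E:=\pi^{-1}(\Sigma)_{\rm red}$ is a normal crossing divisor whose $\mathbb R$-irreducible components $E_i$ are smooth. It exists by Hironaka's theorem.

A *sector* at $y\in E(\mathbb R)$ is a local connected component of $Y(\mathbb R)\setminus E$ at $y$. Cutting $Y(\mathbb R)$ along $E(\mathbb R)$ gives a manifold with corners $\widehat Y$, whose boundary $L$ is the space of sectors. Let $\kappa:L\to E(\mathbb R)$ be the projection, which is proper with finite fibres. We set

$$D:=\{p=(p_-,p_+)\in L\times L\mid \kappa(p_-)=\kappa(p_+)\}.$$

A short arc $\varphi$ lifts to an analytic arc $\widetilde\varphi$ on $Y(\mathbb R)$. The sectors containing $\widetilde\varphi(t)$ for small $t<0$ and for small $t>0$ define a point $\theta(\varphi)\in D$.

We define *rational loops* recursively. Let $f:\mathbb P^1\to E$ be a real morphism, possibly constant, whose image lies in a fibre of $\pi$. Follow $f(w)$ while $w$ increases from $-\infty$ to $+\infty$. At finitely many real values $w=\tau$, possibly none, insert a previously constructed rational loop based at $f(\tau)$. The resulting path $\gamma:[0,1]\to E(\mathbb R)$ is a rational loop based at $f(\infty)$. The morphisms used to build it are its *pieces*.

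Let $\sim$ be the equivalence relation on $D$ generated by the pairs $p,q$ which satisfy one of the following conditions.

**(a)** The points $p$ and $q$ lie in the same connected component of $D$.

**(b)** There are a rational loop $\gamma$ and $c\in[0,1]$ such that $\gamma|_{[0,c]}$ lifts to a path in $L$ from $p_-$ to $q_-$, and $\gamma|_{[c,1]}$ lifts to a path in $L$ from $q_+$ to $p_+$.

Our main result holds in every dimension, and the singularities need not be isolated.

**Theorem 1.1.** *The map $\theta$ induces a bijection from the set of connected components of $\operatorname{ShArc}_{\mathbb R}(X)$ onto $D/\!\sim$. These components are open and path connected.*

For a normal surface, $L$ is a union of circles, namely the real links of the singular points, and $D$ is a finite graph. Condition (b) can then be replaced by a topological one.

**Theorem 1.2.** *Let $X$ be a normal surface and let $R$ be the union of the components of $E$ isomorphic to $\mathbb P^1_{\mathbb R}$. The connected components of $\operatorname{ShArc}_{\mathbb R}(X)$ correspond, through $\theta$, to the classes of the equivalence relation on $D$ generated by (a) and the following condition.*

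***(b′)** There are paths in $L$ from $p_-$ to $q_-$ and from $p_+$ to $q_+$ whose projections lie in $R(\mathbb R)$ and are homotopic, with fixed ends, in $R(\mathbb C)$.*

One may obtain $Y$ from the minimal dlt modification by resolving its quotient points and blowing up nodes. Thus Theorem 1.2 answers the problem of Kollár and Némethi for connected components. The next case includes all rational singularities.

**Corollary 1.3.** *Let $x$ be a real singular point of a normal surface $X$, and suppose that the link of $X(\mathbb C)$ at $x$ is a rational homology sphere. Two short arcs through $x$ lie in the same connected component if and only if their negative half-branches determine the same component of the real link, and so do their positive half-branches.*

Theorem 1.2 has no topological analogue in dimension three.

**Theorem 1.4.** *There are two real cones $X_0,X_1\subset\mathbb A^4$ over smooth quartic surfaces, whose sets of complex points are homeomorphic compatibly with conjugation, such that $\operatorname{ShArc}_{\mathbb R}(X_0)$ is connected and $\operatorname{ShArc}_{\mathbb R}(X_1)$ is not.*

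The main work is to realize (b) by a *wedge* in the sense of Lejeune-Jalabert [Lej80], that is, by a two-parameter germ on $X$. Several of our tools are classical:

- the rescaling argument used for bubbling, as in [Gro85];
- the smoothing of trees of rational curves, as in [KMM92];
- Newton's method, in the form due to Tougeron and Elkik [Elk73].

We smooth a tree only after deleting some of its non-real points, so that there is no obstruction. This produces continuous rational functions, of the kind studied in [FHMM16]. Lemma 2.7 then removes their non-real poles by a change of variables.

Section 2 contains the proof of Theorem 1.1. Surfaces are treated in Section 3, with examples, and cones in Section 4.

## 2. Short real arcs and rational loops

We fix a good resolution $Y\subset\mathbb A^n\times\mathbb P^r$, and we write
$$g=(g_0,\dots,g_r),\qquad \rho=g_0^2+\dots+g_r^2 .$$
The real zeros of $\rho$ on $X$ are the points of $\Sigma(\mathbb R)$. In estimates, $c_0$ and $C_0$ denote positive constants which may change from line to line.

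### 2.1. Arcs on a good resolution

The first lemma uses only deformations which lift to $Y$. It is close to the finiteness result [KN15, Proposition 80].

**Lemma 2.1.** *The map $\theta$ is surjective. If $\theta(\varphi)$ and $\theta(\psi)$ lie in the same connected component of $D$, then $\varphi$ and $\psi$ are joined by a path of short arcs.*

*Proof.* The arcs $\varphi(\lambda t)$, for $0<\lambda\le1$, form a path of short arcs. We may therefore shrink the interval of definition whenever we wish.

Let $p\in D$ lie over $y$. Choose analytic coordinates $u_i$ at $y$ in which $E=\{u_1\cdots u_k=0\}$. For $i\le k$, let $\epsilon_i^\pm$ be the sign of $u_i$ on $p_\pm$. Put $a_i=1$ if $\epsilon_i^-\ne\epsilon_i^+$, and $a_i=2$ otherwise. The arc

$$u_i=\epsilon_i^+t^{a_i}\quad(i\le k),\qquad u_i=0\quad(i>k) \tag{1}$$

projects to a short arc whose image under $\theta$ is $p$.

Any arc with image $p$ has a lift with $u_i=\epsilon_i^+t^{a_i+2m_i}v_i(t)$ for $i\le k$, where $m_i\ge0$ and $v_i(0)>0$. We deform the $v_i$ linearly to $1$ and the other coordinates linearly to $0$. The family $u_i=\epsilon_i^+t^{a_i}(t^2+\lambda)^{m_i}$, with $\lambda\ge0$, followed by another deformation of the units, leads to (1). Hence the path component of an arc depends only on its image under $\theta$.

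Let $p'\in D$ be near $p$, over the point with coordinates $y'_i$. If $i\le k$ and $y_i'\neq0$, then $\epsilon_i^-=\epsilon_i^+$ is the sign of $y_i'$. Moreover $y'_i=0$ for some $i\le k$. Adding $\lambda y'$ to (1), for $0\le\lambda\le1$, therefore gives a path of short arcs which ends at an arc with image $p'$. Thus the path component is a locally constant function on $D$. The same segments show that $D$ is locally connected. ∎

**Lemma 2.2.** *Let $\varphi,\psi:(0,\varepsilon)\to X(\mathbb R)\setminus\Sigma$ satisfy $|\varphi-\psi|\le C_0\,\rho(\varphi)^2$. If the lift of one of them to $\widehat Y$ tends to a point of $L$ as $t\to0$, then the lift of the other tends to the same point, provided $\rho(\varphi)\to 0$.*

*Proof.* The lifts to $Y$ are $(\varphi,[g(\varphi)])$ and $(\psi,[g(\psi)])$. Their distance is $O(\rho(\varphi)^{3/2})$. Since $g\circ\pi$ vanishes on $E$, the distance from the first lift to $E(\mathbb R)$ is at least $c_0\rho(\varphi)^{1/2}$. So the two lifts have the same limit and lie in the same sector. ∎

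### 2.2. Limits of short arcs

A sequence of paths is said to converge *up to reparametrization* if it converges uniformly after composition with suitable increasing homeomorphisms. The radii of convergence of a convergent sequence of arcs may tend to zero, so the next proof takes place on the real line.

**Proposition 2.3.** *Let $J$ be a compact interval with $0$ in its interior. Let $\varphi_m:J\to X(\mathbb R)$ be continuous maps converging uniformly to $\varphi$, with $\varphi(0)\in\Sigma$. Let $G_m:J\to\mathbb R^{r+1}$ be analytic maps converging with all derivatives to an analytic map $G$ which has no zero outside $0$.*

*Suppose that $\psi_m=(\varphi_m,[G_m])$, extended by continuity, takes values in $Y$, and put $\psi=(\varphi,[G])$. Then a subsequence of $\psi_m$ converges, up to reparametrization, to the path $\psi$ with a rational loop inserted at $t=0$.*

*Proof.* We use induction on the order $d$ of $G$ at $0$. If $d=0$, the convergence is uniform and the loop is constant.

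Suppose that $d\ge1$. Let $\varepsilon_m$ be the minimum on $J$ of
$$\max_{0\le j<d}\,|G_m^{(j)}(t)|^{1/(d-j)},$$
and let $t_m$ be a point where it is attained. Evaluation at $0$ shows that $\varepsilon_m\to0$. Since $G$ has no other zero, $t_m\to0$. For $|t-t_m|\ge\varepsilon_m$, Taylor's formula gives

$$G_m(t)=(t-t_m)^d\left(\frac{G_m^{(d)}(t_m)}{d!}+O\Big(\frac{\varepsilon_m}{|t-t_m|}\Big)+O(|t-t_m|)\right), \tag{2}$$

with constants independent of $m$. If $\varepsilon_m=0$ along a subsequence, then (2) shows that $\psi_m\to\psi$ uniformly along it. We may therefore assume that $\varepsilon_m>0$.

Consider the maps $w\mapsto\varepsilon_m^{-d}G_m(t_m+\varepsilon_mw)$. Their derivatives of order less than $d$ at $0$ are bounded by $1$. Their $d$-th derivatives tend to $G^{(d)}(0)$, and their higher derivatives tend to $0$, uniformly on compact sets. A subsequence thus converges, with all derivatives, to a polynomial map $P$ of degree $d$.

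The choice of $t_m$ gives $\max_{j<d}|P^{(j)}(w)|\ge1$ for every real $w$. Hence every real zero of $P$ has order less than $d$.

The morphism $f=(\varphi(0),[P])$ sends real points to $Y$, because $Y(\mathbb R)$ is closed. So it maps $\mathbb P^1$ into $\pi^{-1}(\varphi(0))$, and $f(\infty)=\psi(0)$. We apply the induction hypothesis to the rescaled maps near each real zero of $P$. Along a subsequence, and for every large $M$, we obtain the following.

- On $|t-t_m|\le M\varepsilon_m$, the paths $\psi_m$ converge up to reparametrization to $f|_{[-M,M]}$, with rational loops inserted at the real zeros of $P$.
- On $M\varepsilon_m\le|t-t_m|\le1/M$, by (2), they eventually stay in a neighbourhood of $\psi(0)$ which shrinks to this point as $M\to\infty$.
- On $|t-t_m|\ge1/M$, they converge uniformly to $\psi$.

Letting $M\to\infty$ proves the proposition. ∎

**Corollary 2.4.** *The map $\operatorname{ShArc}_{\mathbb R}(X)\to D/\!\sim$ is locally constant.*

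*Proof.* The space is metrizable. It suffices to show that, if $\varphi_m\to\varphi$, then $\theta(\varphi_m)\sim\theta(\varphi)$ for infinitely many $m$.

We apply Proposition 2.3 with $G_m=g\circ\varphi_m$. After reparametrization, a subsequence of $\widetilde\varphi_m$ converges uniformly to $\widetilde\varphi$ with a rational loop $\gamma$ inserted. We may assume that the parameters which correspond to $t=0$ converge. Their limit $c$ is a parameter of $\gamma$, since the rest of the limit path avoids $E$.

The negative and positive halves of $\widetilde\varphi_m$ lift to $\widehat Y$. These lifts are equicontinuous, because a path which stays in a chart and avoids $E$ stays in one orthant. By the Arzelà–Ascoli theorem we may assume that they converge.

The limits give the two lifts required in (b), for $p=\theta(\varphi)$ and $q=\lim\theta(\varphi_m)$. Finally, $\theta(\varphi_m)$ and $q$ satisfy (a) for large $m$. ∎

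### 2.3. Approximate wedges

Let $P_1,\dots,P_l$ generate the ideal of $X$. In this subsection $p$ and $q$ satisfy (b), and the loop $\gamma$ lies over the origin of $\mathbb A^n$.

**Proposition 2.5.** *For every integer $k\ge2$ there is $b\in\mathbb R(s,t)^n$ with the following properties near the origin of $\mathbb R^2$.*

*i) The functions $b$ and $P_j(b)/\rho(b)^k$ are regular outside the origin and tend to $0$ at the origin. The zero set of $\rho(b)$ is the line $t=0$.*

*ii) There is a continuous map $\Psi:\{t\ne0\}\to Y(\mathbb R)\setminus E$ such that $|b-\pi\circ\Psi|\le C_0\,\rho(b)^2$.*

*iii) In $\widehat Y$, we have $\Psi(0,t)\to p_\pm$ as $t\to0^\pm$. For $s_0\ne0$, we have $\Psi(s,t)\to q_\pm$ as $(s,t)\to(s_0,0^\pm)$.*

*Proof.* **Step 1: the tree.** By inserting constant loops, we may assume that $c$ is the point $w=0$ of a constant piece which has no insertion. By translating coordinates on the pieces, we may assume that all the insertions leading to this piece take place at $0$.

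Start from the plane with coordinates $(\sigma,w)$ and blow up the origin. Assign the first piece of $\gamma$ to the exceptional curve, with coordinate $w/\sigma$. Whenever a piece with coordinate $w'$ has an insertion at $\tau$, blow up the point $(\sigma,w')=(0,\tau)$. Assign the first piece of the inserted loop to the new curve, with coordinate $(w'-\tau)/\sigma$.

We obtain a smooth surface $Z$, on which $C=\{\sigma=0\}$ is a reduced nodal tree. The pieces define a morphism $f:C\to Y$, taken to be constant on the strict transform of the axis $\sigma=0$. The parameter $c$ corresponds to the point $z_*=\{w_*=0\}$ on a component whose coordinate satisfies $w=\sigma^mw_*$, for some $m\ge1$.

At a node we have coordinates $\xi=w'-\tau$ and $\eta=\sigma/\xi$, so that $\xi\eta=\sigma$. We call the sets $\{\xi,\eta\le0\}$ and $\{\xi,\eta\ge0\}$ the two *passages* through the node. The loop enters the inserted piece along the first and leaves it along the second.

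The lifts in (b) assign a sector at $f(z)$ to each $z\in C(\mathbb R)$ other than $z_*$ and the nodes. On the axis we assign $p_-$ to $w<0$ and $p_+$ to $w>0$. This assignment extends continuously along each passage. Its one-sided limits at $z_*$ are $q_-$ and $q_+$.

**Step 2: the signs.** Let $s_i$ be the canonical section of $\mathcal O_Y(E_i)$. A sector at $y$ orients the real fibre of this line bundle at $y$, by the rule that $s_i$ is positive on the sector. We thus get an orientation $o_i$ of $f^*\mathcal O_Y(E_i)$ on $C(\mathbb R)$, away from $z_*$ and the nodes. For this orientation $f^*s_i\ge0$.

The orientation may flip at $z_*$ and at the nodes. By continuity along the passages, it flips at a node on both branches or on neither.

There is a rational section $e_i$ of $f^*\mathcal O_Y(E_i)$ with these properties:

- it has no real pole;
- it has a simple zero on each branch at each flip, and no other real zero;
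- it is positive for $o_i$.

Indeed, on each projective line the number of flips has the parity of the degree of the bundle. We take the product of the corresponding linear forms and of an integer power of a definite quadratic form, with the appropriate sign. On the axis there is no parity condition. Since $C$ is a tree, we can multiply by positive constants to match the values at the nodes without a flip.

A line bundle on $C$ is determined by its degrees on the projective components. Each of these components is the only one met by some curve $\{w'=\text{const}\}$ of $Z$, and the intersection is transverse. Hence $f^*\mathcal O_Y(E_i)$ is the restriction of a line bundle $\mathcal M_i$ on $Z$.

By removing zero sets of sums of squares, we choose affine open sets $Y^\circ\supset Y(\mathbb R)$ and $Z^\circ\supset Z(\mathbb R)$ such that, on $C^\circ=C\cap Z^\circ$, the $e_i$ are regular and $f$ takes values in $Y^\circ$. We extend $f^*s_i$ and $e_i$ to sections $\alpha_i$ and $\beta_i$ of $\mathcal M_i$ on $Z^\circ$.

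Let $Z'$ be obtained from $Z^\circ$ by the base change $\sigma=\delta^4$. Its subscheme $\{\delta=0\}$ is $C^\circ$. We set
$$u_i=\alpha_i+\delta\beta_i,\qquad \Omega=\{0<\delta<\delta_0,\ |w|\le1,\ |w_*|\ge\delta^2\}\subset Z'(\mathbb R).$$

We claim that, for small $\delta_0$,

$$u_i\ge c_0\delta^3\quad\text{on }\Omega. \tag{3}$$

Here $u_i$ is read in a local frame which is positive for $o_i$ on the adjacent part of $C(\mathbb R)$. By compactness, it is enough to check this near each point of $C(\mathbb R)\cap\{|w|\le1\}$.

First, $\alpha_i\ge-C_0\sigma$. At a smooth point this follows from $f^*s_i\ge0$. At a node it is clear if $\alpha_i(0,0)\neq0$. Otherwise it follows from
$$\alpha_i(\xi,\eta)=\alpha_i(\xi,0)+\alpha_i(0,\eta)+O(\xi\eta).$$

Second, $\beta_i\ge c_0\delta^2$. Away from the flips we even have $\beta_i\ge c_0$. At a node with a flip,
$$\beta_i\ge c_0(|\xi|+|\eta|)\ge2c_0\delta^2.$$
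At $z_*$ we have $\beta_i\ge c_0|w_*|-C_0\sigma$, and $|w_*|\ge\delta^2$ on $\Omega$. These two bounds give (3).

**Step 3: smoothing.** Let $W$ be the affine scheme of triples $(z,y,(\lambda_i))$, where $z\in Z'$, $y\in Y^\circ$, and $\lambda_i$ is an isomorphism from $\mathcal M_i(z)$ to $\mathcal O_Y(E_i)(y)$ with $\lambda_i(u_i(z))=s_i(y)$.

The morphism $W\to Z'$ is smooth. Indeed, where $s_i(y)\ne0$ the $i$-th equation determines $\lambda_i$, and the $s_i$ which vanish at $y$ have independent differentials.

The morphism $f$ gives a section of $W$ over $C^\circ$. We use the following lifting property [Sta, *More on Algebra*, "Lifting"]: a section of a smooth morphism of affine schemes over a closed subscheme extends to an affine étale neighbourhood of that subscheme. We obtain an étale morphism $Z''\to Z'$, which is an isomorphism over $C^\circ$, and an extension $F:Z''\to Y$ of $f$ such that $F^*s_i=\lambda_i(u_i)$.

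On real points, $Z''\to Z'$ identifies neighbourhoods of the compact set $C(\mathbb R)\cap\{|w|\le1\}$. After decreasing $\delta_0$ we may therefore regard $F$ as a map on $\Omega$. By (3), it avoids $E$, and the signs of the $s_i\circ F$ are those of the assigned sectors. Since $\rho\circ\pi$ is locally a unit times a monomial in the $s_i$, there is an integer $\mu$ such that
$$\rho(\pi\circ F)\ge c_0\delta^\mu\quad\text{on }\Omega.$$

Choose $N>k\mu$. The schemes $Z''$ and $Z'$ agree modulo $\delta^N$. Hence there is $a\in\mathcal O(Z')^n$ with $a\equiv\pi\circ F \pmod{\delta^N}$. On $\Omega$, for small $\delta_0$, we get

$$|a|\le C_0\delta,\qquad |a-\pi\circ F|\le C_0\delta^N,\qquad |P_j(a)|\le C_0\delta^N,\qquad \rho(a)\ge c_0\delta^\mu. \tag{4}$$

**Step 4: the parameters.** Define a rational map $\iota$ from the $(s,t)$-plane to $Z'$ by
$$\delta=t^2,\qquad w_*=\frac{t}{s^2+t^{8m}},\qquad w=\frac{t^{8m+1}}{s^2+t^{8m}}.$$
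It is regular at every real point other than the origin. Near the origin we have $|w|\le|t|\le|w_*|$, so it sends $\{t\ne0\}$ into $\Omega$. We put $b=a\circ\iota$ and $\Psi=F\circ\iota$.

Property ii) and the assertions on $b$ and $\rho(b)$ follow from (4). The function $P_j(b)/\rho(b)^k$ is regular for $t\ne0$ and is $O(|t|^{2N-2k\mu})$. Its reduced denominator is therefore not divisible by $t$, so it has no real zero near the origin except possibly the origin. This proves i).

For $s=0$ we have $w=t$ and $\sigma=t^8$. Thus $\iota(0,t)$ tends to the node on the axis, along the passage given by the sign of $t$. If $(s,t)\to(s_0,0^\pm)$ with $s_0\ne0$, then $\iota(s,t)$ tends to $z_*$, and $w_*$ has the sign of $t$. Together with (3), this proves iii). ∎

### 2.4. Proof of Theorem 1.1

We need two lemmas to turn an approximate wedge into a wedge. The first is a form of [Elk73, Lemme 1]. We include the proof because it matters that $k$ does not depend on the approximate solution.

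**Lemma 2.6.** *There is an integer $k\geq 2$, depending only on $X$ and $\rho$, with the following property. Let $b\in\mathbb R\{s,t\}^n$ be such that $\rho(b)$ is a nonzero non-unit and $\rho(b)^k$ divides every $P_j(b)$. Then there is an analytic germ $\Phi:(\mathbb R^2,0)\to X(\mathbb R)$ with $\Phi\equiv b \pmod{\rho(b)^2}$.*

*Proof.* Let $I=(P_1,\dots,P_l)$. The variety $X$ is smooth where $\rho\ne0$, so its conormal sequence splits there. Clearing denominators, we obtain $\nu\ge0$ and $v=(v_1,\dots,v_n)$, with all $v_i\in I$, such that
$$\sum_i v_i\,\partial_iP_j\equiv\rho^\nu P_j \pmod{I^2}.$$

Take $k=2\nu+2$ and put $\varrho=\rho(b)$. Suppose that $b'\equiv b\pmod{\varrho^2}$ and $I(b')\subset(\varrho^{k'})$, with $k'\ge k$. Then $\rho(b')$ is a unit times $\varrho$. The point
$$b''=b'-v(b')/\rho(b')^\nu$$
is congruent to $b'$ modulo $\varrho^{k'-\nu}$, and Taylor's formula gives $I(b'')\subset(\varrho^{2k'-2\nu})$.

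Since $2k'-2\nu>k'$, the iteration converges in $\mathbb R[[s,t]]^n$. It gives a formal solution $z$ of the equations $P_j(b+\varrho^2z)=0$. By Artin's theorem [Art68], an analytic system which has a formal solution has a convergent one. ∎

The second lemma is the central step. We call an analytic germ $\omega:(\mathbb R^2,0)\to(\mathbb R^2,0)$ *positive* if
$$\omega(s,t)=(s^eA,\ tB),$$
where $e\ge1$ and $A,B\in\mathbb R\{s,t\}$ are positive outside the origin. Composition with $(s,t)\mapsto(s^j,t)$, on either side, preserves this property.

**Lemma 2.7.** *Let $h_1,\dots,h_N$ be real meromorphic germs at the origin of $\mathbb R^2$. Suppose that they have a common denominator with no real zero outside the origin, and that they tend to $0$ at the origin. Then there is a positive germ $\omega$ such that all the $h_i\circ\omega$ are analytic.*

We first deduce the theorem.

*Proof of Theorem 1.1.* By Lemma 2.1 and Corollary 2.4, it remains to prove the following: if $p$ and $q$ satisfy (b), then some arc with image $p$ is joined by a path to some arc with image $q$.

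Take $k$ as in Lemma 2.6, and take $b$ and $\Psi$ as in Proposition 2.5. We apply Lemma 2.7 to the coordinates of $b$ and to the functions $P_j(b)/\rho(b)^k$. Then $b\circ\omega$ satisfies the hypotheses of Lemma 2.6. Let $\Phi$ be the resulting germ.

The function $\rho(\Phi)$ is a unit times $\rho(b\circ\omega)$, so its real zero set is the line $t=0$. For small $\varepsilon>0$, the arcs
$$\varphi_s(t)=\Phi(s,\varepsilon t),\qquad 0\le s\le\varepsilon,$$
therefore form a path in $\operatorname{ShArc}_{\mathbb R}(X)$. Moreover,
$$|\Phi-\pi\circ\Psi\circ\omega|\le C_0\,\rho(\Phi)^2 .$$

The germ $\omega$ preserves the sign of $t$ and the line $s=0$. For $s>0$, it sends $(s,0)$ to a point $(s_0,0)$ with $s_0>0$. Lemma 2.2 and Proposition 2.5 iii) now give $\theta(\varphi_0)=p$ and $\theta(\varphi_s)=q$ for $s>0$. ∎

*Proof of Lemma 2.7.* By Weierstrass preparation and Puiseux's theorem, after replacing $s$ by a power of $s$, we may take the common denominator in the form
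$$\Delta=\prod_{j=1}^d(t-t_j(s)),\qquad t_j\in s\,\mathbb C\{s\}\setminus\mathbb R\{s\}.$$
For each $t_j$, consider the first exponent whose coefficient is not real. The largest of these exponents is the *depth* of $\Delta$. The depth of $\Delta=1$ is $0$.

For such denominators we prove the lemma by induction on the depth, with the additional conclusion that $e$ is odd. In depth $0$ we take the identity.

**Step 1: blowing up.** By Weierstrass division, $h_i$ is the sum of an analytic germ and of $N_i/\Delta$, where $N_i\in\mathbb R\{s\}[t]$ has degree less than $d$. Boundedness on $s=0$ forces $N_i(0,t)=0$. So the analytic germ vanishes at the origin, and we may assume that $h_i=N_i/\Delta$.

Since $h_i$ tends to $0$, we can write

$$h_i'(s,w):=h_i(s,sw)=\frac{s\,N_i'(s,w)}{\Delta'(s,w)},\qquad \Delta'=\prod_j\Big(w-\frac{t_j(s)}{s}\Big), \tag{5}$$

where $N_i'\in\mathbb R\{s\}[w]$ has degree less than $d$.

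Let $w_1,\dots,w_m$ be the distinct real roots of $w\Delta'(0,w)$. At each point $(0,w_j)$, the germs $h_i'$ satisfy the hypotheses with a denominator of smaller depth. By induction there are germs
$$\omega_j=\big(s^eA_j,\ w_j+(w-w_j)B_j\big),$$
positive at $(0,w_j)$, such that the $h_i'\circ\omega_j$ are analytic. After substituting odd powers of $s$, we may use the same odd exponent $e$ for all $j$.

**Step 2: interpolation.** Let $K_j$ be the Weierstrass polynomial at $(0,w_j)$ of
$$\big[(w-w_j)\,A_jB_j\,(\Delta'\circ\omega_j)\big]^2 .$$
It exists because no factor vanishes identically on $s=0$. The $K_j$ are pairwise comaximal in $\mathbb R\{s\}[w]$. Let $K$ be their product. It has even degree, and $K(0,w)>0$ for real $w$ different from the $w_j$.

By Weierstrass division and the Chinese remainder theorem, there are $U_0,V_0\in\mathbb R\{s\}[w]$, of degree less than $\deg K$, such that
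$$U_0\equiv A_j,\qquad V_0\equiv w_j+(w-w_j)B_j\pmod{K_j}.$$

Let $U\equiv U_0$ and $V\equiv V_0$ modulo $K$, and put $\omega'=(s^eU,V)$. At $(0,w_j)$, each of the germs
$$\frac{U}{A_j},\qquad \frac{V-w_j}{(w-w_j)B_j},\qquad \frac{\Delta'\circ\omega'}{\Delta'\circ\omega_j}$$
is analytic with value $1$. The numerators in (5), composed with $\omega'$ and with $\omega_j$, agree modulo $K_j$. Hence $h_i'\circ\omega'$ is analytic at $(0,w_j)$.

We now choose $U$ and $V$ so that:

1. $U(0,w)>0$ for real $w\notin\{w_1,\dots,w_m\}$;
2. $V(0,w)-w_j$ has the sign of $w-w_j$, for every $j$ and every real $w$;
3. the leading coefficients of $U$ and $V$ are positive constants, $\alpha=\deg U$ is even, $\beta=\deg V$ is odd, and $e$ divides $\alpha+\beta$.

For $U$, we add to $U_0$ a large positive multiple of $K$.

For $V$, let $M>\max|w_j|$. Choose a continuous function $v$ on $[-4M,4M]$ which has the sign property in 2 and equals $V_0(0,w)$ near each $w_j$. Approximate the continuous function $(v-V_0(0,w))/K(0,w)$ uniformly by a polynomial $T$. The quotients $K(0,w)/(v-w_j)$ are bounded, so $V_0+KT$ satisfies 2 on this interval if the approximation is close enough. We set
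$$V=V_0+K\cdot\big(T+(w/2M)^{2\nu+1}\big).$$
As $\nu\to\infty$, the added power tends to $0$ on $|w|\le M$. It has the favourable sign on $|w|\ge M$, and it dominates on $|w|\ge4M$. So 2 holds for all large $\nu$. Since $e$ is odd, we can also choose $\nu$ so that $e$ divides $\alpha+\beta$.

By 2, the denominator $\Delta'(0,V(0,w))$ has no real root outside the $w_j$. Thus $h_i'\circ\omega'$ is analytic at every point of $\{0\}\times\mathbb R$.

Since $0$ is one of the $w_j$, the polynomial $V$ is divisible by $w$. Conditions 1–3, together with the behaviour at the points $(0,w_j)$, show that

$$U(s,w)>0,\qquad V(s,w)/w>0\qquad\text{for all } w\in\mathbb R \text{ and all small real } s\ne0. \tag{6}$$

**Step 3: the non-real poles.** Write $\Delta'(0,V(0,w))=Q_0(w)Q(w)$, where $Q_0$ has only real roots and $Q$ is positive on $\mathbb R$. Put
$$H_i(s,w)=(h_i'\circ\omega')\big(sQ(w)^2,w\big).$$
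Near a root of $Q$, the denominator of $H_i$ has the form $Q\cdot(Q_0+sQ\chi)$, with $\chi$ holomorphic. By (5), its numerator is divisible by $Q$. Hence $H_i$ is holomorphic near every point of $\{0\}\times\mathbb C$.

**Step 4: blowing down.** Let $\mu=(\alpha+\beta)/e$. We define elements of $\mathbb R\{s,t\}$ by
$$\widehat Q=s^{\deg Q}Q(t/s),\qquad S=s^\mu\widehat Q^{\,2},\qquad \widehat U=s^\alpha U(S,t/s),\qquad t\,\widehat V=s^\beta V(S,t/s).$$
The germs $\widehat Q$, $\widehat U$ and $\widehat V$ are positive outside the origin. For the last two, this follows from (6) when $s\ne0$, and from condition 3 when $s=0$.

Put $A=\widehat Q^{\,2e}\widehat U$ and $B=A\widehat V$. Then $\omega=(s^\beta A,tB)$ is positive, and its exponent $\beta$ is odd. We have
$$\omega=(S^eU,\ S^eUV),$$
where $U$ and $V$ are evaluated at $(S,t/s)$. Consequently
$$(h_i\circ\omega)(s,sw)=H_i(s^{\mu+2\deg Q},w).$$
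So the pull-back of $h_i\circ\omega$ to the blow-up of $\mathbb C^2$ at the origin is holomorphic near every finite point of the exceptional line.

At the remaining point we use the coordinates $(t,s/t)$. There $S^eU=s^\beta A$ and $1/V$ are holomorphic and vanish. By (5), $h_i'$ is holomorphic in the variables $(s,1/w)$ at $(0,\infty)$. Hence the pull-back is holomorphic at this point too.

It follows that $h_i\circ\omega$ is holomorphic on a punctured neighbourhood of the origin in $\mathbb C^2$. By Hartogs' theorem it is holomorphic at the origin. ∎

## 3. The connected components for normal surfaces

### 3.1. Proof of Theorem 1.2

By Theorem 1.1, it suffices to compare (b) with (b′).

Suppose that $p$ and $q$ satisfy (b). If the loop is constant, then $p=q$. Otherwise the loop lies in $R(\mathbb R)$, because the image of a nonconstant piece is a smooth rational curve with real points. It is null-homotopic in $R(\mathbb C)$, because each piece is defined on the simply connected space $\mathbb P^1(\mathbb C)$. Hence (b′) holds.

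For the converse we use the following lemma.

**Lemma 3.1.** *Let $\gamma$ be a closed path in $\mathbb P^1(\mathbb R)$ made of finitely many strictly monotone parts. Then $\gamma$ is a reparametrization of $f|_{[-\infty,+\infty]}$, for some real morphism $f:\mathbb P^1\to\mathbb P^1$.*

*Proof.* We parametrize $\gamma$ as a smooth map $\mathbb P^1(\mathbb R)\to\mathbb P^1(\mathbb R)$, with base point $\infty$. We can arrange that its only critical points are the turning points, and that they are nondegenerate.

This map is given by a pair of smooth functions on the unit circle, without a common zero, which are both even or both odd. We approximate them in the $C^2$ norm by two homogeneous polynomials of the same degree. We can keep their values and first derivatives at the turning points and at the base point, since these are finitely many linear conditions.

The resulting map has the same turning points, with the same values. It makes the same number of turns between consecutive marked points. Hence it is a reparametrization of $\gamma$. ∎

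Suppose now that $p$ and $q$ satisfy (b′). We make $R(\mathbb R)$ into a finite graph whose vertices include $\kappa(p_\pm)$, $\kappa(q_\pm)$ and the nodes of $E$ lying on it. Then $\kappa^{-1}(R(\mathbb R))$ is also a graph, and we can deform the two given paths into edge paths in it.

The projection of the first path, followed by the reversed projection of the second, is a closed edge path $\gamma$. It is null-homotopic in $R(\mathbb C)$. It is enough to prove that $\gamma$ is a rational loop, up to reparametrization and the insertion of constant intervals.

The universal cover of a connected component of $R(\mathbb C)$ is a tree of projective lines. The path $\gamma$ lifts to a closed path in a finite connected subtree. We use induction on the number of lines in this subtree.

Choose a line $C$ of the subtree through the base point. The lifted path consists of edges on $C$ and of excursions into the subtrees attached to $C$. Each excursion returns to the node where it started, and it is a rational loop by induction.

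Deleting the excursions leaves a closed edge path on $C$. It is constant, or it is given by a real morphism according to Lemma 3.1. Inserting the excursions gives back $\gamma$. Excursions at the beginning or at the end cause no difficulty, since a concatenation of rational loops is a constant piece with several insertions. So $\gamma$ is a rational loop, and (b) holds. ∎

*Proof of Corollary 1.3.* The hypothesis means that the complex exceptional curve over $x$ is a tree of rational curves. Therefore every real point of $E$ over $x$ lies on $R$, and the connected components of $R(\mathbb C)$ over $x$ are simply connected. The homotopy condition in (b′) is then automatic.

Thus $p\sim q$ if and only if $p_-$ and $q_-$ lie in the same component of $L$, and so do $p_+$ and $q_+$. The components of $L$ over $x$ are those of the real link. ∎

### 3.2. Examples

**The surfaces $xy=z^m$, with $m\ge2$.** If $m$ is odd, the real link is connected, so $\operatorname{ShArc}_{\mathbb R}(X)$ is connected. If $m$ is even, the real link has two components, and the arc $(t,t^{m-1},t)$ joins them. There are then exactly four connected components.

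In particular, the number of components does not grow with the number of exceptional curves. This can be seen directly from the short arcs
$$\big(t^a(t^2+s^2)^j,\ \ t^{cm-a}(t^2+s^2)^{m-j},\ \ t^c(t^2+s^2)\big),\qquad 0<a<cm,\quad 0\le j\le m.$$
At $s=0$ they depend only on $c$ and $a+2j$. For $s\ne0$, the stratum of the minimal resolution met by their lift depends on $a/c$.

**The surfaces $z^p=h(x,y)$.** Let $h$ be a real binary form of degree $q\ge2$ without multiple factors, and let $p\ge2$ be prime to $q$. The exceptional curve is a star-shaped tree of rational curves (see [FZ03] and [Ley11, §2.1]), so Corollary 1.3 applies.

If $p$ is odd, then $X(\mathbb R)$ is homeomorphic to a plane, and $\operatorname{ShArc}_{\mathbb R}(X)$ is connected.

If $p$ is even, then $q$ is odd, and so is the number $k$ of real linear factors of $h$. The components of the real link correspond to the $k$ closed angular regions on which $h\ge0$. We number them cyclically.

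An arc along which $(x,y)$ has even order returns to the region it came from. If the order is odd, the tangent direction of $(x,y)$ must be a real root of $h$. The arc then goes from a region $j$ to the region $j+(k\pm1)/2$ modulo $k$. All these pairs are realized by the lines $z=h=0$.

Hence $\operatorname{ShArc}_{\mathbb R}(X)$ is connected if $k=1$, and it has exactly $3k$ connected components if $k\ge3$.

## 4. The connected components for cones

Let $V\subset\mathbb P^{n-1}$ be a smooth real projective variety which is not a linear subspace, and let $X$ be its affine cone. The blow-up of the vertex is a good resolution, with $E=V$. The space $L$ is the intersection of $X(\mathbb R)$ with the unit sphere, and $\kappa:L\to V(\mathbb R)$ is the antipodal quotient.

We call a connected component of $V(\mathbb R)$ *odd* if it contains $f(\mathbb P^1(\mathbb R))$ for some real morphism $f:\mathbb P^1\to V$ such that $f^*\mathcal O(1)$ has odd degree.

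**Proposition 4.1.** *The space $\operatorname{ShArc}_{\mathbb R}(X)$ has $2b_0(L)-\nu$ connected components, where $\nu$ is the number of odd components of $V(\mathbb R)$.*

*Proof.* Each component $\ell$ of $L$ gives two components of $D$, namely
$$\{(v,v)\mid v\in\ell\}\qquad\text{and}\qquad\{(-v,v)\mid v\in\ell\}.$$
Condition (b) preserves the component of $p_+$. So it can only identify the two components attached to the same $\ell$.

It does so exactly when some rational loop in $\kappa(\ell)$ has nontrivial monodromy in the double cover $\kappa$. This monodromy is $(-1)^d$, where $d$ is the sum of the degrees of the pieces. Such a loop therefore exists if and only if $\kappa(\ell)$ is odd. In that case $\ell$ is the only component of $L$ over $\kappa(\ell)$. The proposition now follows from Theorem 1.1. ∎

*Proof of Theorem 1.4.* Let $V_0$ be the quartic $x^4+y^4=z^4+w^4$. The real link of its cone $X_0$ is a torus, and $V_0$ contains the real line $x=z,\ y=w$. By Proposition 4.1, $\operatorname{ShArc}_{\mathbb R}(X_0)$ is connected.

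By the Noether–Lefschetz theorem, outside a countable union of proper algebraic subsets of the space of quartics, the Picard group is generated by the hyperplane class. Such a union cannot cover an open set of real quartics. We can thus choose a real quartic $V_1$, close to $V_0$, on which every curve has degree divisible by $4$.

By Ehresmann's theorem applied to the links, its cone $X_1$ is homeomorphic to $X_0$, compatibly with conjugation. Its real link is connected and $\nu=0$. Hence $\operatorname{ShArc}_{\mathbb R}(X_1)$ has two connected components. ∎
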